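\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Lo}{{\sf L}}
\newcommand{\No}{{\sf N}}
\newcommand{\Bo}{{\sf B}}
\newcommand{\kfour}{{\sf K4}}
\newcommand{\sfour}{{\sf S4}}
\newcommand{\sfive}{{\sf S5}}
\newcommand{\mipc}{{\sf MIPC}}
\newcommand{\ms}{{\sf MS4}}
\newcommand{\mst}{{\sf MS4.t}}
\newcommand{\BLN}{\Bo(\Lo,\No)}
\newcommand{\ELN}{[\Lo,\No]^e}
\newcommand{\Rt}{\operatorname{Rt}}
\newcommand{\wto}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Expanding products and their tense extensions]{Expanding products of transitive modal logics and their tense extensions: Finite model property}
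\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The G\"odel translation embeds the monadic intuitionistic calculus $\sf MIPC$ into $\sf MS4$, the expanding product of $\sf S4$ and $\sf S5$. Bezhanishvili and Carai used the local finiteness of $\sf S5$ to prove that the tense extension $\sf MS4.t$ has the finite model property (fmp). We prove that the fmp persists when $\sf MS4.t$ is enriched with a quantifier bounded by a transitive relation, for which local finiteness fails. In particular, the expanding products of $\sf K4$ or $\sf S4$ with $\sf K4$ or $\sf S4$ have the fmp and are decidable, also with a past modality and for global consequence. This settles a case left open by Gabelaia, Kurucz, Wolter, and Zakharyaschev, who proved decidability over finite flows of time. We also prove that the monodic fragment of predicate $\sf S4$ with unary predicates is decidable over expanding domains that carry a rigid linear order.
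\end{abstract}

\maketitle

\section{Introduction}

Kripke models of intuitionistic predicate logic have two dimensions, a flow of time and a domain that expands over time. The G\"odel translation assigns a classical modality to each of them. For the one-variable fragment $\mipc$ its target is the bimodal logic $\ms$, in which time is an $\sfour$-modality and the quantifier is an $\sfive$-modality \cite{FS77}. Bezhanishvili and Carai \cite{BC} added a modality for the past, in order to read the intuitionistic quantifiers as ``always in the future'' and ``sometime in the past.'' They proved that the resulting logic $\mst$ has the finite model property (fmp), and deduced the fmp for the logics that translate into it. Their proof depends on the finiteness of finitely generated $\sfive$-algebras.

Suppose now that the domain carries a transitive relation $S$, and consider the bounded quantifier ``for all $y$ such that $xSy$.'' This is a $\kfour$- or $\sfour$-modality, so local finiteness is lost. The role of $\mipc$ passes to the intuitionistic modal logics $\sf IK4$ and $\sf IS4$, and that of $\ms$ to \emph{expanding products} such as $[\sfour,\sfour]^e$ and $[\kfour,\kfour]^e$ \cite[Ch.~9]{GKWZ03}.

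These logics lie close to undecidable ones. With constant domains they become the products $\sfour\times\sfour$ and $\kfour\times\kfour$, which are undecidable and lack the fmp \cite{GKWZ05}. Temporal logic over the natural numbers with expanding transitive domains is undecidable as well \cite{KWZ05}. On the positive side, Gabelaia, Kurucz, Wolter, and Zakharyaschev \cite{GKWZ06} used Kruskal's tree theorem to prove decidability when the flow of time is a finite tree or a finite linear order (see \cite{CFJS} for recent work on axiomatizing such logics). This left open the case where time is an arbitrary $\kfour$- or $\sfour$-frame, and to the best of our knowledge it has remained open. Even the decidability of the fragment $\sf IS4$, a problem raised by Simpson \cite{Sim94}, was announced only in 2023, by Girlando, Kuznets, Marin, Morales, and Stra\ss burger \cite{GKMMS}.

In this paper we show that these expanding products have the fmp and are decidable. For $\Lo\in\{{\sf K},{\sf T},\kfour,\sfour\}$ and $\No\in\{\kfour,\sfour\}$ we define a tense logic $\BLN$ that has both the bounded and the unbounded quantifier. Our main result (Theorem~\ref{thm:main}) gives the fmp for $\BLN$ and for its global consequence relation. When $\Lo=\No=\sfour$ we have the following diagram of full and faithful translations, and the fmp passes to each logic in it.
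\[
\begin{tikzcd}
\mipc \arrow[r,"(\;)^t"] & \ms \arrow[r,hook] & \mst \arrow[d,hook] \\
{\sf IS4} \arrow[r,"(\;)^t"] & {[\sfour,\sfour]^e} \arrow[r,hook] & {\Bo(\sfour,\sfour)}
\end{tikzcd}
\]

As in \cite{GKWZ06}, the main tool is Kruskal's theorem. There it is used to shorten the flow of time. This is not possible here, since a formula may require infinite time (Remark~\ref{rem:infinite}). We use the theorem instead to show that finitely many finite configurations of the domain account for all the ways in which a future witness can fail to exist. We then make the domains finite without creating these configurations, discard the temporal relation, and rebuild it as a simulation. Simulations play a related role in Fern\'andez-Duque's work on dynamic topological logic \cite{FD09}, and well-quasi-orders replace local finiteness in the work of Blok and van Alten on residuated lattices \cite{BvA02}.

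We also show that the size of the finite models has in general no primitive recursive bound. The last section relates our logics to predicate logic, and proves a decidability result for linearly ordered domains in which any number of variables is allowed.

\section{Translations into $\BLN$}\label{sec:logics}

Throughout the paper, $\Lo\in\{{\sf K},{\sf T},\kfour,\sfour\}$ and $\No\in\{\kfour,\sfour\}$. We call $\Lo$ \emph{reflexive} if it is $\sf T$ or $\sfour$, and \emph{transitive} if it is $\kfour$ or $\sfour$. We use four modalities $\Box_F,\Box_P,\forall,\forall_S$, with duals $\Diamond_F,\Diamond_P,\exists,\exists_S$.

\subsection{$\ELN$ and $\BLN$}

\begin{definition}
\begin{enumerate}
\item[]
\item The logic $\ELN$ is the least normal logic in $\Box_F,\forall_S$ containing the $\Lo$-axioms for $\Box_F$, the $\No$-axioms for $\forall_S$, and
\[
\Box_F\forall_Sp\to\forall_S\Box_Fp,\qquad \exists_S\Box_Fp\to\Box_F\exists_Sp.
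\]
\item The logic $\BLN$ is the least normal logic in all four modalities containing $\ELN$, the $\sfive$-axioms for $\forall$, and
\begin{gather*}
p\to\Box_F\Diamond_Pp,\qquad p\to\Box_P\Diamond_Fp,\\
\forall p\to\forall_Sp,\qquad \Box_F\forall p\to\forall\Box_Fp.
\end{gather*}
\end{enumerate}
A \emph{$\BLN$-algebra} is a boolean algebra with four operators that validates $\BLN$.
\end{definition}

The logic $\ELN$ axiomatizes the expanding product of $\Lo$ and $\No$; see \cite[Ch.~9]{GKWZ03} or Proposition~\ref{prop:expanding} below.

Let $R$ and $T$ be relations on a set. We say that $R$ \emph{propagates} $T$ if
\[
xRx'\ \&\ xTz\ \Longrightarrow\ (\exists z')(zRz'\ \&\ x'Tz').
\]

\begin{definition}
\begin{enumerate}
\item[]
\item An \emph{$\ELN$-frame} is a triple $(X,R,S)$ such that $(X,R)$ is an $\Lo$-frame, $(X,S)$ is an $\No$-frame, and $R$ propagates $S$ and $S^{-1}$.
\item A \emph{$\BLN$-frame} is a tuple $(X,R,S,E)$ such that $(X,R,S)$ is an $\ELN$-frame, $E$ is an equivalence relation containing $S$, and $R$ propagates $E$.
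\end{enumerate}
\end{definition}

A \emph{model} is a frame with a valuation. The modalities $\Box_F,\Box_P,\forall,\forall_S$ are interpreted by $R,R^{-1},E,S$, respectively. We write $\Gamma\vdash\varphi$ for \emph{global consequence}, that is, derivability from $\Gamma$ and the theorems of the logic by modus ponens and the necessitation rules.

All the axioms are Sahlqvist formulas, and the frame conditions above are their first-order correspondents. Thus, the canonical frame of a $\BLN$-algebra is a $\BLN$-frame, and similarly for $\ELN$ (see \cite[Chs.~3--5]{BRV}). Applying this to the Lindenbaum-Tarski algebra of $\Gamma$ gives:

\begin{theorem}\label{thm:complete}
In each of $\ELN$ and $\BLN$, we have $\Gamma\vdash\varphi$ iff $\varphi$ is true everywhere in each model in which $\Gamma$ is true everywhere.
\end{theorem}

We recall from \cite{BC} that $\mst$ is the logic, in $\Box_F,\Box_P,\forall$, of the frames $(X,R,E)$ in which a quasi-order $R$ propagates an equivalence relation $E$.

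\begin{proposition}\label{prop:conservative}
Each $\ELN$-frame is a reduct of a $\BLN$-frame, and each $\mst$-frame is a reduct of a $\Bo(\sfour,\No)$-frame. Consequently, $\BLN$ is conservative over $\ELN$, and $\Bo(\sfour,\No)$ over $\mst$.
\end{proposition}

\begin{proof}
In the first case let $E$ be the equivalence relation generated by $S$. Induction on the length of an $(S\cup S^{-1})$-path shows that $R$ propagates $E$. In the second case let $S=E$.
\end{proof}

\subsection{G\"odel translation}

Consider the intuitionistic language with $\forall,\exists,\forall_S,\exists_S$ and coimplication $\leftarrow$. We interpret it in $\Bo(\sfour,\No)$-frames. Letters are assigned $R$-upsets, $\bot,\wedge,\vee,\to$ have their usual Kripke clauses over $R$, and
\[
\begin{array}{lcl}
x\vDash\varphi\leftarrow\psi & \text{iff} & (\exists z)(zRx\ \&\ z\vDash\varphi\ \&\ z\nvDash\psi),\\
x\vDash\forall_S\varphi & \text{iff} & (\forall z,y)(xRz\ \&\ zSy\Rightarrow y\vDash\varphi),\\
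x\vDash\exists_S\varphi & \text{iff} & (\exists y)(xSy\ \&\ y\vDash\varphi).
\end{array}
\]
The clauses for $\forall,\exists$ have $E$ in place of $S$. Let ${\sf I}(\No)$ be the set of valid formulas. By Proposition~\ref{prop:conservative}, its $\leftarrow$-free fragment in $\forall,\exists$ is $\mipc$ (see \cite{BC}). Its $\leftarrow$-free fragment in $\forall_S,\exists_S$ is $\sf IK4$ or $\sf IS4$, because propagation of $S$ and $S^{-1}$ are the two conditions defining their birelational frames \cite[Ch.~3]{Sim94}.

The G\"odel translation $(-)^t$ commutes with $\bot,\wedge,\vee,\exists,\exists_S$, and
\begin{gather*}
p^t=\Box_Fp,\qquad (\forall\varphi)^t=\Box_F\forall\varphi^t,\qquad (\forall_S\varphi)^t=\Box_F\forall_S\varphi^t,\\
(\varphi\to\psi)^t=\Box_F(\varphi^t\to\psi^t),\qquad (\varphi\leftarrow\psi)^t=\Diamond_P(\varphi^t\wedge\neg\psi^t).
\end{gather*}

\begin{proposition}\label{prop:godel}
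A $\Bo(\sfour,\No)$-frame validates $\varphi$ iff it validates $\varphi^t$. Thus, $\varphi\in{\sf I}(\No)$ iff $\Bo(\sfour,\No)\vdash\varphi^t$.
\end{proposition}

\begin{proof}
Given a valuation $v$, let $v'(p)$ be the truth set of $\Box_Fp$. By induction, the truth set of $\varphi$ under $v'$ is that of $\varphi^t$ under $v$. Every valuation by $R$-upsets has the form $v'$. The last claim follows from Theorem~\ref{thm:complete}.
\end{proof}

\begin{remark}
Since $R$ propagates $S$ and $E$, the truth set of each $\varphi^t$ is an $R$-upset. Hence $\exists_S\varphi^t$ is equivalent to $\Diamond_P\exists_S\varphi^t$. So the bounded intuitionistic quantifiers have the same temporal reading as the unbounded ones have in \cite{BC}.
\end{remark}

\section{Patterns}\label{sec:patterns}

This section concerns only the relations $S$ and $E$. We fix a finite set $\Lambda$ of labels.

\subsection{Forests and Kruskal's theorem}

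A \emph{forest} is a set with an irreflexive transitive relation $S$ in which the predecessors of each point form a finite chain. Its \emph{graph} joins each point to its immediate predecessor, if there is one. This graph has no cycles. A map from a forest to a transitive frame preserves $S$ as soon as it preserves the edges of the graph with their direction.

\begin{definition}
\begin{enumerate}
\item[]
\item A \emph{structure} is a tuple $(X,S,E,\lambda)$ where $S$ is transitive, $E$ is an equivalence relation containing $S$, and $\lambda:X\to\Lambda$. A \emph{homomorphism} is a map preserving $S$, $E$, and $\lambda$.
\item A structure is \emph{forest-like} if $xSz$ and $ySz$ imply $xSy$, $ySx$, or $x=y$.
\item A \emph{root} is a point with no $S$-predecessor. In particular, roots are irreflexive.
\item A \emph{cluster} is a class of the equivalence relation ``$x=y$ or $xSySx$.'' It is \emph{degenerate} if it consists of one irreflexive point.
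\end{enumerate}
\end{definition}

\begin{definition}
A \emph{pattern} is a finite structure $A$ with a distinguished point $a$, such that $(A,S)$ is a forest and $E=A\times A$. It is \emph{rooted} if $a$ is a root (it may have other roots). We say that $A$ \emph{occurs} at a point $x$ of a structure $X$, and write $A\to(X,x)$, if some homomorphism from $A$ to $X$ sends $a$ to $x$. For patterns $A,B$ we write $A\to B$ if $A$ occurs at the distinguished point of $B$.
\end{definition}

A quasi-order $\le$ is a \emph{well-quasi-order} if each infinite sequence has terms $u_i\le u_j$ with $i<j$. In that case each subset $U$ has a \emph{finite basis}: a finite $U_0\subseteq U$ such that every element of $U$ is above an element of $U_0$.

\begin{theorem}[Kruskal \cite{Kru60}]\label{thm:kruskal}
Let $A_0,A_1,\dots$ be finite forests whose points are labeled from a fixed finite set. Then there are $i<j$ and an injective map from $A_i$ to $A_j$ that preserves the order and the labels.
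\end{theorem}

The theorem is usually stated for trees; a forest becomes a tree on adding a least point with a new label. Recording the distinguished point in the labels, we obtain:

\begin{corollary}\label{cor:basis}
Each set of patterns has a finite basis with respect to $\to$.
\end{corollary}

The next lemma is the reason for considering forest-like structures.

\begin{lemma}\label{lem:merge}
Let $X$ be forest-like and $x\in X$. For $i=1,2$, let $(A_i,a_i)$ be a pattern and $f_i:A_i\to X$ a homomorphism with $f_i(a_i)=x$. Then there are a pattern $(B,b)$ and homomorphisms $h_i:A_i\to B$ and $g:B\to X$ such that $h_i(a_i)=b$ and $gh_i=f_i$.
\end{lemma}

\begin{proof}
Let $C_i$ be the chain of predecessors of $a_i$. We merge $C_1$ and $C_2$ into one chain $C$, from the bottom up. While neither is exhausted, let $c_1,c_2$ be their least remaining points. If $f_1(c_1)=f_2(c_2)$, remove both and append to $C$ a single point representing them. Otherwise, since both images are predecessors of $x$, one of them is $S$-related to the other, say $f_1(c_1)Sf_2(c_2)$. Then remove $c_1$ and append it to $C$. In both cases, by transitivity, the image of the appended point is $S$-related to the images of all remaining points. When one chain is exhausted, append the rest of the other. Finally, append a point $b$ representing $a_1$ and $a_2$.

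This defines strictly increasing maps $h_i:C_i\cup\{a_i\}\to C$. Let $B$ be the disjoint union of $C$ and the remaining points of $A_1$ and $A_2$, and let $h_i$ be the identity on those remaining in $A_i$. If such a point has an immediate predecessor $c$ in $A_i$, we let $h_i(c)$ be its immediate predecessor in $B$; otherwise it is a root of $B$. Then $B$ is a forest. The equations $gh_i=f_i$ define a map $g:B\to E[x]$, and we label $B$ by $\lambda g$. The maps $h_1,h_2,g$ send edges to $S$-related pairs, so they are homomorphisms.
\end{proof}

\subsection{Finite approximations}

\begin{lemma}\label{lem:approx}
Let $X$ be a structure and $\mathcal O$ a finite set of patterns. There are a finite forest-like structure $Y$ and a relation ${\sim}\subseteq X\times Y$ such that:
\begin{enumerate}
\item Each $y\in Y$ is related to some $x\in X$, each $x\in X$ is related to some root of $Y$, and related points have the same label.
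\item If $x\sim y$, $A\in\mathcal O$, and $A\to(Y,y)$, then $A\to(X,x)$.
\item If $x\sim y$, $A$ is any rooted pattern, and $A\to(X,x)$, then $A\to(Y,y)$.
\item Any pattern occurring at a point of $X$ occurs at a point of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first filter $X$ and then unravel the result.

Consider the formulas built from atoms for the labels by $\wedge$ and the diamonds $\langle S\rangle$, $\langle S^{-1}\rangle$, $\langle E\rangle$. For each pattern $(A,a)$ there is such a formula $\delta_A$ that is true at a point of a structure iff $A$ occurs there. Indeed, since the graph of $A$ has no cycles, the component of $a$ can be described outward from $a$ by means of $\langle S\rangle$ and $\langle S^{-1}\rangle$. Each other component is described in the same way from one of its points, and contributes a conjunct prefixed by $\langle E\rangle$.

Let $\Delta$ consist of the atoms and the subformulas of the $\delta_A$ for $A\in\mathcal O$. Put $q(x)=\{\gamma\in\Delta\mid x\vDash\gamma\}$ and $F=q[X]$, and label $q(x)$ by $\lambda(x)$. For $u,v\in F$, let $uEv$ iff $u$ and $v$ contain the same formulas of the form $\langle E\rangle\gamma$. Let $uSv$ iff $uEv$ and
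\begin{itemize}
\item for $\langle S\rangle\gamma\in\Delta$, if $\gamma\in v$ or $\langle S\rangle\gamma\in v$, then $\langle S\rangle\gamma\in u$;
\item for $\langle S^{-1}\rangle\gamma\in\Delta$, if $\gamma\in u$ or $\langle S^{-1}\rangle\gamma\in u$, then $\langle S^{-1}\rangle\gamma\in v$.
\end{itemize}
Then $F$ is a finite structure and $q$ is an onto homomorphism. By induction on $\gamma\in\Delta$, if $\gamma$ is true at $u$ in $F$, then $\gamma\in u$. Therefore,
\begin{equation}\label{eq:reflect}
A\in\mathcal O\ \&\ A\to(F,q(x))\ \Longrightarrow\ A\to(X,x).
\end{equation}

Let $Y$ consist of the triples $(u,\sigma,v)$ with $u,v\in F$ such that either $\sigma$ is empty and $v=u$, or $\sigma=(C_1,\dots,C_k)$ is a sequence of distinct clusters of $F$ with $u\,S\,C_1\,S\cdots S\,C_k$ and $v\in C_k$. Put $\pi(u,\sigma,v)=v$, and pull back $E$ and $\lambda$ along $\pi$. Let $(u,\sigma,v)S(u',\sigma',v')$ iff $u=u'$, $\sigma'$ is nonempty, $\sigma$ is an initial segment of $\sigma'$, and $vSv'$.

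Then $Y$ is a finite structure, $\pi$ is a homomorphism, and each $(u,\varnothing,u)$ is a root. Suppose $(u,\sigma,v)$ and $(u,\sigma',v')$ have a common successor. We may assume that $\sigma$ is an initial segment of $\sigma'$. If it is a proper one, then $vSv'$. If $\sigma=\sigma'$, then the two points are equal, or $\sigma$ is nonempty and $v,v'$ are distinct points of one cluster, so again $vSv'$. Thus, $Y$ is forest-like. Moreover,
\begin{equation}\label{eq:back}
\pi(y)Sv'\ \Longrightarrow\ (\exists y')(ySy'\ \&\ \pi(y')=v').
\end{equation}
To find $y'$, keep the sequence of $y$ if it ends with the cluster of $v'$, and append this cluster otherwise.

Define $x\sim y$ iff $q(x)=\pi(y)$. Item (1) is clear, and item (2) follows from \eqref{eq:reflect}. For item (3), composing with $q$ gives a homomorphism $f:A\to F$ with $f(a)=\pi(y)$. We lift it along $\pi$ by sending $a$ to $y$, sending each other root $c$ to any preimage of $f(c)$, and proceeding upward by \eqref{eq:back}. The lift preserves $E$ and $\lambda$ because these are pulled back from $F$. For item (4), move the distinguished point to a root of the pattern and apply items (1) and (3).
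\end{proof}

For a point $x$ of a structure, let $\Rt(x)$ be the set of rooted patterns occurring at $x$. Let $\mathcal O_x$ be a finite basis of the set of patterns that do not occur at $x$.

\begin{lemma}\label{lem:exact}
In Lemma~\ref{lem:approx}, if $\mathcal O_x\subseteq\mathcal O$ and $x\sim y$, then $\Rt(x)=\Rt(y)$.
\end{lemma}

\begin{proof}
Item (3) gives $\Rt(x)\subseteq\Rt(y)$. If $B$ occurs at $y$ but not at $x$, choose $A\in\mathcal O_x$ with $A\to B$. Then $A$ occurs at $y$, and so at $x$ by item (2), a contradiction.
\end{proof}

The following lemma is needed only for the past modality.

\begin{lemma}\label{lem:minimal}
Let $X$ be a structure and $U\subseteq X$. There is a finite $M\subseteq U$ such that for each $x\in U$ there is $m\in M$ with $\Rt(m)\subseteq\Rt(x)$.
\end{lemma}

\begin{proof}
It suffices to show that each sequence $x_0,x_1,\dots$ in $X$ has $i<j$ with $\Rt(x_i)\subseteq\Rt(x_j)$. By Lemmas~\ref{lem:approx} and~\ref{lem:exact}, $\Rt(x_i)=\Rt(r_i)$ for a root $r_i$ of a finite forest-like structure $Y_i$. We may replace $Y_i$ by the $E$-class of $r_i$. The clusters of $Y_i$ form a finite forest. Label each cluster $C$ by the set $\lambda[C]$, by whether it is degenerate, and by whether it is $\{r_i\}$. Theorem~\ref{thm:kruskal} gives $i<j$ and a map $h$ from the clusters of $Y_i$ to those of $Y_j$ preserving the order and these labels. Send each point of a cluster $C$ to a point of $h(C)$ with the same label. Since $S$ is total on nondegenerate clusters, this is a homomorphism, and it sends $r_i$ to $r_j$. Thus, $\Rt(r_i)\subseteq\Rt(r_j)$.
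\end{proof}

\section{Finite Model Property}\label{sec:fmp}

We first show that patterns can be moved along a temporal relation, and conversely that they can be used to define one.

\begin{lemma}\label{lem:lift}
Let $(X,R,S,E)$ be a $\BLN$-frame, $A$ a forest, and $f$ an $S$-preserving map from $A$ into an $E$-class. If $a\in A$ and $f(a)Rx'$, then there is an $S$-preserving map $f':A\to E[x']$ such that $f'(a)=x'$ and $f(b)Rf'(b)$ for all $b\in A$.
\end{lemma}

\begin{proof}
Put $f'(a)=x'$. In each other component of the graph of $A$ choose a point $b$, and use the propagation of $E$ to find $f'(b)\in E[x']$ with $f(b)Rf'(b)$. Extend $f'$ outward from these points one edge at a time, using the propagation of $S$ or $S^{-1}$. As the graph has no cycles, each point is reached once and each edge is preserved.
\end{proof}

Let $\preccurlyeq$ be a relation on $\Lambda$. For a pattern $(A,a)$ and a structure $X$, write $A\wto(X,x)$ if there is a map $f:A\to X$ preserving $S$ and $E$ such that $f(a)=x$ and $\lambda(b)\preccurlyeq\lambda(f(b))$ for all $b\in A$. Observe that $A\to B\wto(X,x)$ implies $A\wto(X,x)$. Also, $f$ becomes a homomorphism if we \emph{relabel} $A$ by $\lambda f$.

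\begin{lemma}\label{lem:time}
Let $Y$ be a finite forest-like structure. Define
\[
yRy'\quad\text{iff}\quad A\to(Y,y)\text{ implies }A\wto(Y,y')\text{ for each pattern }A.
\]
\begin{enumerate}
\item If $yRy'$, then $\lambda(y)\preccurlyeq\lambda(y')$. If $\preccurlyeq$ is reflexive, so is $R$, and if $\preccurlyeq$ is transitive, so is $R$.
\item For each $y\in Y$ there is a pattern $A_y\to(Y,y)$ such that, for all $y'\in Y$, we have $yRy'$ iff $A_y\wto(Y,y')$.
\item $R$ propagates $S$, $S^{-1}$, and $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The first claim follows by considering one-point patterns, and reflexivity is clear. Let $\preccurlyeq$ be transitive, $yRy'Ry''$, and $A\to(Y,y)$. Then $A\wto(Y,y')$. The relabeled pattern $A'$ occurs at $y'$, so $A'\wto(Y,y'')$, and the same map shows that $A\wto(Y,y'')$.

(2). For each $y'$ such that $yRy'$ fails, choose a pattern witnessing the failure. These finitely many patterns occur at $y$. Starting from a one-point pattern, merge them by Lemma~\ref{lem:merge} into a pattern $A_y$ that occurs at $y$ and receives a homomorphism from each of them.

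(3). Let $T\in\{S,S^{-1},E\}$, $yRy'$, and $yTz$. We claim that there are a pattern $(B,b)$ occurring at $y$ and a point $c\in B$ such that $bTc$ and $A_z\to(B,c)$.

If $T=S$, use Lemma~\ref{lem:merge} to merge $A_z$ at $z$ with the two-point chain mapped to $y$ and $z$. Let $b,c$ be the images of its two points. If $T=S^{-1}$, let $c$ be the distinguished point of $A_z$, and add to $A_z$ a new immediate successor $b$ of $c$ labeled $\lambda(y)$. If $T=E$, add $b$ as an isolated point instead. This proves the claim.

Since $yRy'$, some map $f$ witnesses $B\wto(Y,y')$. Put $z'=f(c)$. Then $y'Tz'$ and $A_z\wto(Y,z')$, so $zRz'$ by (2).
\end{proof}

Let $\Sigma$ be a finite set of formulas closed under subformulas. The \emph{$\Sigma$-type} of a point of a model is the set of formulas of $\Sigma$ true at it. We now prove the main result.

\begin{theorem}\label{thm:main}
For each model on a $\BLN$-frame there is a model on a finite $\BLN$-frame that has exactly the same $\Sigma$-types.
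\end{theorem}

\begin{proof}
Let $(X,R,S,E)$ be the frame of the given model, $\lambda(x)$ the $\Sigma$-type of $x$, and $\Lambda=\lambda[X]$. Let $\preccurlyeq$ be the relation $\{(\lambda(x),\lambda(x'))\mid xRx'\}$, or its transitive closure if $\Lo$ is transitive. It is reflexive if $\Lo$ is. Whenever $t\preccurlyeq t'$, we have
\begin{equation}\label{eq:types}
\Box_F\psi\in t\Rightarrow\psi\in t'\qquad\text{and}\qquad\Box_P\psi\in t'\Rightarrow\psi\in t.
\end{equation}
For transitive $\Lo$ this uses that $\Box_F\psi$ is preserved along $R$ and $\Box_P\psi$ along $R^{-1}$.

For each $\psi\in\Sigma$ we fix the following data.
\begin{itemize}
\item $U_\psi=\{x\in X\mid\psi\notin\lambda(x)\}$.
\item $\mathcal D_\psi$ is the set of patterns $A$ such that $A\wto(X,x')$ for some $x'\in U_\psi$.
\item $\mathcal O_\psi$ is a finite basis of the set of patterns not in $\mathcal D_\psi$ (Corollary~\ref{cor:basis}).
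\item $M_\psi\subseteq U_\psi$ is a finite set as in Lemma~\ref{lem:minimal}.
\end{itemize}
Let $\mathcal O$ be the finite set consisting of the two-point patterns, the members of the $\mathcal O_\psi$, and the members of the $\mathcal O_m$ for $m\in\bigcup_\psi M_\psi$. Apply Lemma~\ref{lem:approx} to $(X,S,E,\lambda)$ and $\mathcal O$ to obtain $Y$ and $\sim$. Define $R$ on $Y$ as in Lemma~\ref{lem:time}. By that lemma, $(Y,R,S,E)$ is a finite $\Bo(\Lo,\kfour)$-frame.

We show that the labels of $Y$ obey the truth clauses of the modalities. Fix $y\in Y$ and choose $x\sim y$, so that $\lambda(x)=\lambda(y)$.

\smallskip
\emph{The quantifiers.} The same two-point rooted patterns occur at $x$ and at $y$, by Lemma~\ref{lem:approx}(2),(3). Therefore,
\begin{equation}\label{eq:successors}
\lambda[S[y]]=\lambda[S[x]]\qquad\text{and}\qquad\lambda[E[y]]=\lambda[E[x]].
\end{equation}
Thus, a formula $\forall_S\psi\in\Sigma$ belongs to $\lambda(y)$ iff $\psi\in\lambda(z)$ for all $z\in S[y]$, and similarly for $\forall$ and $E$.

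\smallskip
\emph{The future.} Let $\Box_F\psi\in\Sigma$. If $\Box_F\psi\in\lambda(y)$ and $yRy'$, then $\psi\in\lambda(y')$ by \eqref{eq:types} and Lemma~\ref{lem:time}(1).

Suppose $\Box_F\psi\notin\lambda(y)$. Then $x$ has an $R$-successor in $U_\psi$. By Lemma~\ref{lem:lift}, each pattern occurring at $x$ belongs to $\mathcal D_\psi$. So no member of $\mathcal O_\psi$ occurs at $x$, and by Lemma~\ref{lem:approx}(2) none occurs at $y$. Since $A_y$ occurs at $y$, there is no $A\in\mathcal O_\psi$ with $A\to A_y$. Hence $A_y\in\mathcal D_\psi$; that is, $A_y\wto(X,x')$ for some $x'\in U_\psi$. The relabeled pattern occurs at $x'$, so by Lemma~\ref{lem:approx}(4) it occurs at some $y'\in Y$. Then $\lambda(y')=\lambda(x')$ and $A_y\wto(Y,y')$. Consequently, $yRy'$ and $\psi\notin\lambda(y')$.

\smallskip
\emph{The past.} Let $\Box_P\psi\in\Sigma$. If $\Box_P\psi\in\lambda(y)$ and $y'Ry$, then $\psi\in\lambda(y')$ as before.

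Suppose $\Box_P\psi\notin\lambda(y)$. Then $x'Rx$ for some $x'\in U_\psi$. Choose $m\in M_\psi$ with $\Rt(m)\subseteq\Rt(x')$, and a root $r\in Y$ with $m\sim r$. Then $\psi\notin\lambda(r)$, and we show that $rRy$. Let $A\to(Y,r)$. Since $r$ is a root, $A$ is rooted. By Lemma~\ref{lem:exact},
\[
A\in\Rt(r)=\Rt(m)\subseteq\Rt(x').
\]
Lemma~\ref{lem:lift} yields $A\wto(X,x)$. The relabeled pattern is rooted and occurs at $x$, so it occurs at $y$ by Lemma~\ref{lem:approx}(3). Thus, $A\wto(Y,y)$, as required.

\smallskip
If $\No=\sfour$, we now replace the relation $S$ of $Y$ by its reflexive closure, leaving $R$ unchanged. Then $R$ still propagates $S$ and $S^{-1}$. Also, \eqref{eq:successors} still holds, because $\lambda(y)=\lambda(x)\in\lambda[S[x]]$. So in either case we have a finite $\BLN$-frame.

Make a letter $p$ true at $y$ iff $p\in\lambda(y)$. By induction on formulas, the $\Sigma$-type of each $y$ is $\lambda(y)$. Finally, $\lambda[Y]=\lambda[X]$ by Lemma~\ref{lem:approx}(1).
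\end{proof}

\begin{theorem}\label{thm:fmp}
\begin{enumerate}
\item[]
\item $\BLN$ and $\ELN$ have the fmp and are decidable. The same holds for global consequence from finitely many premises.
\item Each finite partial subalgebra of a $\BLN$-algebra embeds into a finite $\BLN$-algebra.
\item ${\sf I}(\kfour)$ and ${\sf I}(\sfour)$ have the fmp and are decidable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Let $\Gamma$ be finite and $\Gamma\nvdash\varphi$. By Theorem~\ref{thm:complete} and Proposition~\ref{prop:conservative}, some model on a $\BLN$-frame makes $\Gamma$ true everywhere and $\varphi$ false somewhere. Theorem~\ref{thm:main}, applied to the subformulas of $\Gamma\cup\{\varphi\}$, gives a finite such model. As the logics are finitely axiomatized, a parallel search for a derivation and for a finite countermodel terminates.

(2). Embed the algebra into the powerset algebra of its canonical frame. For each element $a$ of the partial subalgebra take a letter $p_a$ interpreted by $a$. Let $\Sigma$ consist of these letters and the formulas obtained from them by one operation. In the finite model given by Theorem~\ref{thm:main}, two formulas of $\Sigma$ have the same truth set iff they do in the original model. So sending $a$ to the new truth set of $p_a$ is an embedding.

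(3). Apply (1) and Proposition~\ref{prop:godel}.
\end{proof}

\begin{remark}
Item (1) contains the fmp for $\mst$ proved in \cite{BC}. Item (3) contains the fmp for $\mipc$, $\sf IS4$, and $\sf IK4$. We claim no priority for these three special cases; for $\sf IS4$ see \cite{GKMMS}.
\end{remark}

The construction of \cite{BC} produces frames of doubly exponential size. We close the section by showing that no comparable bound is possible in Theorem~\ref{thm:main}. The idea of encoding faulty machines in expanding domains comes from \cite{GKWZ06,KWZ05}.

A \emph{lossy counter machine} has finitely many states, counters, and transitions $(s,o,c,s')$, where $s,s'$ are states, $c$ is a counter, and $o\in\{{\sf inc},{\sf dec},{\sf zero}\}$. Counters take values in $\omega$. The transition leads from $(s,v)$ to $(s',v')$ if $v'(d)\le v(d)$ for $d\ne c$, and $v'(c)$ is at most $v(c)+1$, $v(c)-1$, or $0$, respectively. Whether there is an infinite run from a given state $s_0$ with all counters zero is not decidable in primitive recursive time \cite{Sch10}.

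\begin{proposition}
Global consequence in $\Bo({\sf K},\kfour)$ is not decidable in primitive recursive time. Hence, for this logic, the size of the finite model in Theorem~\ref{thm:main} has no primitive recursive bound in $|\Sigma|$.
\end{proposition}

\begin{proof}
Take a letter $s$ for each state, and letters $c,k_c,n_c$ (``kept'' and ``new'') for each counter. For a transition $\tau=(s,o,c,s')$, let $\alpha_\tau$ be $\top$, $\exists c\wedge\forall(k_c\to\exists_Sc)$, or $\forall\neg k_c$, according as $o$ is $\sf inc$, $\sf dec$, or $\sf zero$. Let $\beta_\tau$ be the conjunction of $s'$ and the formulas $\forall\neg n_d$ for the counters $d$ that $\tau$ does not increment. Let $\Gamma$ consist of all
\begin{gather*}
k_c\to c,\qquad n_c\to\forall_S\neg n_c,\qquad c\to n_c\vee\Box_Fk_c,\\
s\to\bigvee\{\alpha_\tau\wedge\Diamond_P\beta_\tau\mid\tau\text{ starts at }s\},
\end{gather*}
and let $\varphi=s_0\wedge\bigwedge_c\forall\neg c$. We show that $\Gamma\nvdash\neg\varphi$ iff there is an infinite run.

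Suppose $\Gamma$ is true everywhere and $\varphi$ at $x_0$. Then there are consecutive transitions $\tau_0,\tau_1,\dots$ starting at $s_0$ and points $x_{i+1}Rx_i$ with $x_i\vDash\alpha_{\tau_i}$ and $x_{i+1}\vDash\beta_{\tau_i}$. Let $v_i(c)$ be the supremum of the numbers $l$ such that $E[x_i]$ contains a sequence $z_1S\cdots Sz_l$ of points satisfying $c$. Then $v_0=0$. Such a sequence in $E[x_{i+1}]$ has at most one term satisfying $n_c$, and none unless $\tau_i$ increments $c$. By Lemma~\ref{lem:lift}, the other terms yield an equally long $S$-sequence of points of $E[x_i]$ satisfying $k_c$. Together with $\alpha_{\tau_i}$, this shows that $v_{i+1}$ is finite and that $\tau_i$ leads from $v_i$ to $v_{i+1}$.

Conversely, let $(s_i,v_i)_{i\in\omega}$ be a run. On $\omega\times\omega$ put $(i+1,j)R(i,j)$, let $(i,j)S(i,j')$ iff $j<j'$, and let $E$ be equality of first coordinates. At $(i,j)$ make $s_i$ true, make $c$ true iff $j<v_i(c)$, make $k_c$ true iff $j<\min(v_i(c),v_{i+1}(c))$, and make $n_c$ true iff $i>0$ and $v_{i-1}(c)\le j<v_i(c)$. All other letters are false. Then $\Gamma$ is true everywhere and $\varphi$ at $(0,0)$.

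The last claim follows because a primitive recursive bound would allow a primitive recursive search for countermodels.
\end{proof}

We do not know the exact complexity of $[\sfour,\sfour]^e$ or of $\Bo(\sfour,\sfour)$.

\section{Connection with predicate logic}\label{sec:predicate}

An \emph{expanding $(\Lo,\No)$-frame} consists of an $\Lo$-frame $(W,R)$ and nonempty $\No$-frames $(D_w,S_w)$ for $w\in W$, such that $wRv$ implies $D_w\subseteq D_v$ and $S_w=S_v\cap D_w^2$. Formulas without $\Box_P$ are evaluated at pairs $(w,a)$ with $a\in D_w$. The modality $\Box_F$ changes $w$ along $R$, while $\forall$ ranges over $D_w$ and $\forall_S$ over $S_w[a]$. This is the Kripke semantics of predicate modal logic with a rigid relation $S$, letters being read as unary predicates. For formulas without $\forall$ the next proposition is known \cite[Ch.~9]{GKWZ03}, and we follow the same unraveling method.

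\begin{proposition}\label{prop:expanding}
A formula without $\Box_P$ is a theorem of $\BLN$ iff it is valid in all expanding $(\Lo,\No)$-frames. Consequently, validity in these frames is decidable.
\end{proposition}

\begin{proof}
The pairs $(w,a)$ form a $\BLN$-frame, which gives soundness. Conversely, suppose that $\varphi$ fails at a point $x$ of a model on a finite $\BLN$-frame $X$. By a \emph{cover} we mean a countable forest $D$ with an $S$-preserving map $f$ onto an $E$-class of $X$ such that $f[S[a]]=S[f(a)]$ for all $a\in D$. Each $S$-preserving map from a countable forest into an $E$-class extends to a cover, by adding new roots and then repeatedly adding new leaves. This does not change the order on the old points.

We build a tree $W$ of covers $(D_w,f_w)$, starting with a cover of $E[x]$. For each node $w$, each $a\in D_w$, and each $x'$ with $f_w(a)Rx'$, extend the map given by Lemma~\ref{lem:lift} to a cover, and make it a child of $w$. Close the child relation under reflexivity and transitivity as $\Lo$ requires. If $\No=\sfour$, replace the order of each $D_w$ by its reflexive closure. The result is an expanding $(\Lo,\No)$-frame, and $(w,a)\mapsto f_w(a)$ is a p-morphism for $R$, $S$, and $E$ whose range contains $x$. Pulling back the valuation refutes $\varphi$. The proposition now follows from Theorem~\ref{thm:fmp}(1).
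\end{proof}

\begin{remark}\label{rem:infinite}
The finite frames of Theorem~\ref{thm:main} cannot in general be taken to be expanding frames. Let $\Lo=\No=\sfour$ and
\[
\varphi=\Box_F\forall_S\Diamond_F(p\wedge\exists_S\forall_S\neg p).
\]
Then $\varphi$ is true in the $\Bo(\sfour,\sfour)$-frame on $\{0,1\}$ where $R$ and $E$ are total and $S$ is $\le$, with $p$ true only at $0$. But it is not satisfiable in a finite expanding frame. Indeed, the domain is constant on a final cluster of $W$, and there $p\wedge\exists_S\forall_S\neg p$ fails at each element of a final $S$-cluster. Similarly, $\Box_F\exists_S(\neg p\wedge\Diamond_F\Box_Fp)$ is satisfied in $(\omega,\le)\times(\omega,\le)$ by making $p$ true at $(w,a)$ iff $a<w$. It is not satisfiable if $W$ is finite, whatever the size of the domains, since $\neg p\wedge\Diamond_F\Box_Fp$ fails on a final cluster of $W$.
\end{remark}

When the domains are linearly ordered, finite bases of forbidden patterns give decidability for a much larger language. Consider predicate modal formulas built from unary predicate letters, $=$, and $<$, with any number of variables and one modality $\Box$. Following \cite{WZ01}, such a formula is \emph{monodic} if each subformula $\Box\psi$ has at most one free variable. An \emph{ordered $\Lo$-model} is a predicate Kripke model on an $\Lo$-frame in which each domain $D_w$ is a nonempty linear order, and $D_w$ is a suborder of $D_v$ whenever $wRv$.

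For constant domains and transitive $\Lo$, satisfiability of monodic sentences in these models is undecidable by \cite{GKWZ05}. We show that for expanding domains it is decidable. The proof combines the quasimodel method of \cite{WZ01} with an iteration familiar from well-structured transition systems \cite{FS01}. We use Rabin's theorem \cite{Rab69} that the monadic second-order theory of $(\mathbb Q,<)$, in which finiteness is definable, is decidable.

\begin{theorem}
Satisfiability of monodic sentences in ordered $\Lo$-models is decidable.
\end{theorem}

\begin{proof}
Let $\varphi$ be a monodic sentence. Replacing each closed subformula $\Box\psi$ by $\forall x\Box(\psi\wedge x=x)$, we may assume that each $\Box\psi$ has exactly one free variable. Let $\Sigma$ consist of $P(x)$ for the predicate letters $P$ of $\varphi$, and of $\psi(x)$ and $\Box\psi(x)$ for its subformulas $\Box\psi$, with the free variable renamed to $x$. Let $\Lambda$ be the set of all $t\subseteq\Sigma$, where for reflexive $\Lo$ we require that $\Box\psi\in t$ imply $\psi\in t$. Put $t\preccurlyeq t'$ iff $\Box\psi\in t$ implies $\psi\in t'$ and, for transitive $\Lo$, also $\Box\psi\in t'$. Then $\preccurlyeq$ is reflexive or transitive when $\Lo$ is.

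Regard linear orders labeled by $\Lambda$ as classical structures. Let $\chi^\circ$ result from $\chi$ by replacing each outermost $\Box\psi(y)$ by ``$\Box\psi\in\lambda(y)$,'' and each remaining $P(y)$ by ``$P\in\lambda(y)$.'' We define classes $\mathcal G_n$ and $\mathcal D_{n,\psi}$, for $\Box\psi\in\Sigma$, as follows.
\begin{itemize}
\item $\mathcal G_0$ consists of the nonempty countable labeled orders that satisfy $\forall x(\psi\in\lambda(x)\leftrightarrow\psi^\circ(x))$ for each $\Box\psi\in\Sigma$.
\item $\mathcal D_{n,\psi}$ consists of the finite pointed labeled orders $(A,a)$ that have an order embedding $f$ into a member of $\mathcal G_n$ with $\psi\notin\lambda(f(a))$ and $\lambda(b)\preccurlyeq\lambda(f(b))$ for all $b\in A$.
\item $\mathcal G_{n+1}$ consists of the $D\in\mathcal G_0$ such that $(A,a)\in\mathcal D_{n,\psi}$ whenever $A\subseteq D$ is finite, $a\in A$, and $\Box\psi\in\Sigma\setminus\lambda(a)$.
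\end{itemize}
These classes decrease with $n$, and each $\mathcal D_{n,\psi}$ is closed under pointed suborders. By Theorem~\ref{thm:kruskal} for chains, the complement of $\mathcal D_{n,\psi}$ has a finite basis. So each $\mathcal G_n$ is the class of countable models of a first-order sentence. For the same reason the union over $n$ of these complements has a finite basis, so the $\mathcal D_{n,\psi}$ are eventually constant. Therefore, $\mathcal G_n=\mathcal G_{n+1}$ for some $n$.

Each countable linear order embeds into $\mathbb Q$, and the embedding can be chosen to extend a given embedding of a finite suborder. Thus, for $A\subseteq\mathbb Q$, we may take $f$ in the definition of $\mathcal D_{n,\psi}$ to be the inclusion into a labeled subset of $\mathbb Q$. By recursion on $n$ we can therefore write a monadic second-order formula defining the labeled subsets of $\mathbb Q$ that belong to $\mathcal G_n$. By Rabin's theorem, we can find an $n$ with $\mathcal G_n=\mathcal G_{n+1}$ and decide whether some member of $\mathcal G_n$ satisfies $\varphi^\circ$. It remains to show that this happens iff $\varphi$ is satisfiable.

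If $\varphi$ has a model, it has a countable one by the L\"owenheim-Skolem theorem. Label each $a\in D_w$ by the formulas of $\Sigma$ true of it at $w$. By induction on $k$, every $D_w$ belongs to $\mathcal G_k$, and one of them satisfies $\varphi^\circ$.

Conversely, let $(D,\lambda)\in\mathcal G_n=\mathcal G_{n+1}$, $a\in D$, and $\Box\psi\in\Sigma\setminus\lambda(a)$. Each finite suborder containing $a$ belongs to $\mathcal D_{n,\psi}$. By compactness and the L\"owenheim-Skolem theorem, $D$ is a suborder of some $(D',\lambda')\in\mathcal G_n$ with $\psi\notin\lambda'(a)$ and $\lambda(b)\preccurlyeq\lambda'(b)$ for all $b\in D$. Starting from a member of $\mathcal G_n$ satisfying $\varphi^\circ$, build a tree in which each node has such a child for each $a$ and $\psi$. Close the child relation as $\Lo$ requires, and interpret the predicate letters by the labels. In this ordered $\Lo$-model, $\Box\psi\in\lambda_w(a)$ iff $\psi\in\lambda_v(a)$ for all $v$ with $wRv$. By induction, each subformula $\chi$ of $\varphi$ is equivalent to $\chi^\circ$ at each world. Thus, $\varphi$ is true at the root.
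\end{proof}

\end{document}
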